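\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\mh}{m_{1/2}}

\title{How Narrow is the Focus-Point Strip?\\
\large A Ceiling on the Relic-Density Sensitivity in the CMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The focus-point strip of the CMSSM, where the dark matter is a 1.1~TeV higgsino, is studied analytically for gaugino masses between $10^5$ and $10^7$~GeV. The electroweak vacuum condition is shown to contain a term $\kappa\ln|m|$, where $m$ is the higgsino mass and $\kappa$ grows as the square of the heavy masses. The coefficient is calculated in closed form at leading order. With the standard definition of the unification scale and $A_0=0$, it is $\kappa\simeq1.7\times10^{-3}\,\mh^2$, and it controls the higgsino mass once $\mh\gtrsim40$~TeV. The relic-density sensitivity $\Delta^\Omega$ then levels off near $6\times10^3$, whereas the usual relation for $\mu$ would give $3\times10^8$ at $\mh=10^7$~GeV. The strip keeps a fractional width of about 0.2\%, and the sharp boundary of electroweak symmetry breaking becomes an exponential tail. The solutions of the vacuum condition are counted. Above $\mh\simeq0.6$~PeV each point on the strip has two thermal-higgsino solutions with the same sign of $\mu$, and none with the other sign.
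\end{abstract}

\section{Introduction}

The minimal supersymmetric model with universal soft terms (CMSSM) has given up most of its territory in the last twenty-five years. When Ellis surveyed it in 2001~\cite{Ellis}, the accelerator data, the dark matter density and $g_\mu-2$ could all be accommodated with light sparticles. The filaments of parameter space reaching out to larger masses looked exceptional. Today most of what survives lies on one of those filaments~\cite{EOSS}. This is the focus-point strip~\cite{FP}, where the lightest sparticle is a nearly pure higgsino weighing about 1.1~TeV. The published strips continue beyond $\mh=10$~TeV, where the displayed scans of~\cite{EOSS} stop. Much heavier gauginos, around $10^7$~GeV, are now being discussed in connection with a high-energy recoil in LZ~\cite{FanReece}, though that interpretation is disputed~\cite{Rodd}.

The account of this strip in~\cite{Ellis} has three ingredients. The vacuum conditions fix the higgsino mixing parameter $\mu$ apart from its \emph{sign}. The strip runs beside a \emph{boundary} where $\mu^2$ passes through zero. And it has a large \emph{sensitivity}, as measured by~\cite{EO}
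\begin{equation}
\Delta^\Omega=\Big[\sum_p(\Delta^\Omega_p)^2\Big]^{1/2},\qquad
\Delta^\Omega_p=\frac{\partial\ln\Omega_\chi h^2}{\partial\ln p},
\label{measure}
\end{equation}
where $p$ runs over the inputs. Since $\mu^2$ is a difference between terms of order $\mh^2$, one expects $\Delta^\Omega$ to grow like $\mh^2/\mu^2$. The strip would then shrink to nothing at large masses.

I show here that all three ingredients change at large masses. The higgsino threshold affects the gauge couplings and the unification scale, and so feeds back into the equation for $\mu$. This feedback is suppressed by a loop factor but is multiplied by $\mh^2$, so eventually it dominates.

The closest earlier work concerns multiple solutions of the CMSSM. Allanach and collaborators~\cite{AGG,AGN} found them numerically with sub-TeV gauginos, and showed that fixed-point iteration can miss them. One class has very small $|\mu|$ and is disfavoured by LEP, and another occurs at large $\tan\beta$. They could not guarantee that no other solutions exist. Meuser and Voigt~\cite{MV} traced the origins of both classes. They also noted a singularity at $\mu=0$, caused by the chargino threshold in $\alpha(M_Z)$, and set it aside because that region is experimentally constrained. The logarithm studied here is the same one. To my knowledge its coefficient, its dominance on the thermal strip and the resulting ceiling on (\ref{measure}) have not been obtained before.

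Section 2 gives the general form of the vacuum condition. Sections 3 and 4 calculate it in the CMSSM, Section 5 derives the consequences for the strip, and Section 6 discusses the prospects for testing them. The other filaments are not revisited, and neither is $g_\mu-2$, to which such heavy sparticles contribute negligibly.

\section{The Electroweak Vacuum}

Suppose that the gauginos, sfermions and heavy Higgs bosons all have masses of order $M$, and that all parameters are real. Let $m$ be the physical higgsino mass, with its sign defined relative to the gaugino masses, and assume
\begin{equation}
M_Z\ll|m|\ll M .
\label{range}
\end{equation}
The inputs are $m_0$, $\mh$, $A_0$, $\tan\beta$ at the scale $M$, and the measured low-energy couplings. The soft terms are universal at the scale $M_G$ where $g_1=g_2$, as in the standard formulation~\cite{AGN,MV}. I write $a_i=g_i^2/8\pi^2$ and $L=\ln(M_G/M)$. A generic loop factor is denoted by $a$, and $aL$ is counted as being of order unity.

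One vacuum condition fixes $B\mu$. The other is
\begin{equation}
G\equiv\mu^2-K-\Pi+\tfrac12M_Z^2=0,\qquad
K\equiv\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1},
\label{vac}
\end{equation}
where running parameters are evaluated at $M$ and $\Pi={\cal O}(aM^2)$ contains the loop corrections. The physical mass is related to $\mu$ by
\begin{equation}
\mu=\mu_0+m/Z .
\label{mum}
\end{equation}
Here $\mu_0={\cal O}(aM)$ is a threshold correction, given in Section 5, and $Z=1+{\cal O}(a\ln(M/|m|))$ describes the running below $M$.

The dependence of $G$ on $m$ follows from three facts. First, the renormalization-group equations for the couplings, gaugino masses, trilinear terms and soft scalar masses contain neither $\mu$ nor $B\mu$~\cite{Martin}. So $K$ depends on $m$ only through the dimensionless couplings at $M$, which also determine $M_G$. Secondly, the matching corrections at $M$ come from loop momenta of order $M$. They therefore have Taylor expansions in the higgsino mass, and their linear terms carry at least one loop factor. Thirdly, the theory below $M$ is the Standard Model plus a vector-like fermion doublet whose only renormalizable interactions are gauge interactions. When the measured couplings are held fixed, the couplings $g$ of this theory at $M$ depend logarithmically on $|m|$.

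Writing $\delta\equiv\partial/\partial\ln|m|$, we therefore have
\begin{equation}
\delta G=2m^2+\gamma m+\kappa,\qquad
\kappa=-\sum_g\frac{\partial(K+\Pi-\mu_0^2)}{\partial g}\,\delta g .
\label{normal}
\end{equation}
The coefficient $\gamma={\cal O}(aM)$ collects $2\mu_0$ and the linear matching terms. The first term has relative corrections ${\cal O}(a\ln(M/|m|))$, and the last has relative corrections ${\cal O}(M_Z^2/m^2)$. The form (\ref{normal}) holds at any loop order. A threshold shifts $1/a_i$ by an amount of order unity, so $\kappa={\cal O}(aM^2)$. Unlike the other two terms, $\kappa$ does not vanish as $m/M\to0$.

If $\kappa>0$, the linear term is a small correction for every $m$. Indeed $2m^2+\kappa\ge\sqrt{8\kappa}\,|m|$, so
\begin{equation}
|\gamma m|\le\frac{|\gamma|}{\sqrt{8\kappa}}\,(2m^2+\kappa),\qquad
\frac{|\gamma|}{\sqrt{8\kappa}}={\cal O}(a^{1/2}).
\label{linear}
\end{equation}
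The thermal density of a pure higgsino is $\Omega_\chi h^2\simeq0.10\,(m/{\rm TeV})^2$~\cite{ADG}. Implicit differentiation of (\ref{vac}) then gives, at leading order,
\begin{equation}
\boxed{\ \Delta^\Omega_p=\frac{2}{2m^2+\kappa}\,\frac{\partial K}{\partial\ln p}\ }
\label{main}
\end{equation}
Treating $K$ as independent of $\mu$ amounts to setting $\kappa=0$, which gives the expected growth as $M^2/m^2$. But $\kappa$ and $\partial K/\partial\ln p$ both scale as $M^2$, so the growth must stop at $\Delta^\Omega={\cal O}(1/a)$ unless $\kappa$ happens to vanish. It remains to calculate $\kappa$.

\section{The CMSSM}

At the masses of interest the observed Higgs mass selects small $\tan\beta$~\cite{BGSS}, so only the top Yukawa coupling $Y=h_t^2/8\pi^2$ is needed. The one-loop solution is well known~\cite{ILM}. I rederive it in a form that is easy to differentiate.

Let $s=\ln(M_G/Q)$, $u=s/L$, and
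\begin{equation}
b_i=(\tfrac{33}{5},1,-3),\quad c_i=(\tfrac{13}{15},3,\tfrac{16}{3}),\quad
x_i=a_i(M_G)L,\quad z_i=1+b_ix_i .
\end{equation}
Both $a_i$ and the gaugino masses $M_i$ run as $1/(1+b_ix_iu)$. The hypercharge trace of the scalar masses vanishes, and at the scale $M$
\begin{equation}
m_{H_d}^2=m_0^2+k\,\mh^2,\qquad
k=\tfrac32(1-z_2^{-2})+\tfrac1{22}(1-z_1^{-2}).
\label{k}
\end{equation}
With $S=m_Q^2+m_U^2+m_{H_u}^2$ and $X=m_{H_d}^2-m_{H_u}^2$, the remaining equations are~\cite{Martin}
\begin{equation}
\begin{aligned}
\frac{dY}{ds}&=Y\Big(\sum_ic_ia_i-6Y\Big), &
\frac{dA_t}{ds}&=\sum_ic_ia_iM_i-6YA_t,\\
\frac{dS}{ds}&=2\sum_ic_ia_iM_i^2-6Y(S+A_t^2), &
\frac{dX}{ds}&=3Y(S+A_t^2).
\end{aligned}
\label{rge}
\end{equation}
The second of these fixes my sign convention for $A_0$. Define
\begin{equation}
E=\prod_i(1+b_ix_iu)^{c_i/b_i},\quad
h_i=\frac{c_ix_iu}{1+b_ix_iu},\quad
\sigma=\sum_i\frac{c_i}{b_i}\Big[1-\frac1{(1+b_ix_iu)^2}\Big],
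\end{equation}
and $h=\sum_ih_i$. For $Y=0$ the solutions are $\hat A=A_0+\mh h$ and $\hat S=3m_0^2+\mh^2\sigma$.

For $Y\ne0$, put $U=1+6Y(M_G)\int_0^sE\,ds'$. Then $Y=Y(M_G)E/U$, so that $6Y=d\ln U/ds$. The operation $[f]=U^{-1}\int_0^sf\,(dU/ds')\,ds'$ obeys $d[f]/ds=6Y(f-[f])$. Substitution in (\ref{rge}) now verifies that
\begin{equation}
A_t=\hat A-[\hat A],\qquad S=\hat S-2X,\qquad 2X=[\hat S+\hat A^2]-[\hat A]^2 .
\end{equation}
At $Q=M$ one has $[f]=D\langle f\rangle$, where $\langle f\rangle=\int_0^1Ef\,du/\int_0^1E\,du$ and
\begin{equation}
D=1-\frac1U=\frac WR,\qquad W=6Y(M)L,\qquad R=\frac{E(1)}{\int_0^1E\,du}.
\end{equation}
The identities $h=uE'/E$ and $\sigma+h^2=(u^2E')'/E$, with primes denoting $d/du$, give
\begin{equation}
\langle h\rangle=R-1,\qquad\langle\sigma+h^2\rangle=HR,
\label{ident}
\end{equation}
where $H_i=h_i(1)$ and $H=\sum_iH_i$. Finally, $K=X/C-m_{H_d}^2$ with $C=1-\cot^2\beta$. Hence
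\begin{equation}
K=-(1-q)\,m_0^2+N\mh^2+\frac{1-D}{2C}\Big[DA_0^2+2(W-D)A_0\mh\Big],
\label{K}
\end{equation}
where
\begin{equation}
q=\frac{3D}{2C},\qquad N=\frac{WH-(W-D)^2}{2C}-k .
\end{equation}
The strip lies at $K\simeq0$. For $A_0=0$ this means $m_0^2/\mh^2=N/(1-q)$.

\section{The Higgsino Threshold}

The couplings enter (\ref{K}) only through $D$, $W$, $H$ and $k$, so we need the response of these four quantities to $m$. The higgsinos contribute $n_i=(\frac25,\frac23,0)$ to the gauge $\beta$-function coefficients. At any fixed scale above $|m|$, therefore, $\delta(1/a_i)=n_i$. Since $L=\frac5{28}[1/a_1(M)-1/a_2(M)]$,
\begin{equation}
\delta L=\frac5{28}\Big(\frac25-\frac23\Big)=-\frac1{21}.
\end{equation}
This is the familiar fact that a lighter higgsino raises the unification scale. Differentiating $1/x_i=1/(a_i(M)L)-b_i$ gives
\begin{equation}
\epsilon_i\equiv-\delta\ln x_i=\frac{n_ix_i}{L}+z_i\theta,\qquad\theta\equiv\frac1{21L}.
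\label{eps}
\end{equation}
Using $x_1=x_2$, these are $\epsilon_1=\epsilon_2=(1+15x_2)\theta$ and $\epsilon_3=z_3\theta$.

Below $M$ the top coupling $Y_{\rm SM}=y_t^2/8\pi^2$ obeys
\begin{equation}
\frac{d\ln Y_{\rm SM}}{dt}=\tfrac92Y_{\rm SM}-\tfrac{17}{20}a_1-\tfrac94a_2-8a_3,\qquad t=\ln Q,
\label{sm}
\end{equation}
and it matches to $Y\sin^2\beta$ at $M$. Linearizing with $\delta a_i=-n_ia_i^2$ gives
\begin{equation}
\tau\equiv\delta\ln Y(M)=\int_{\ln|m|}^{\ln M}dt\,
\Big(\tfrac{17}{50}a_1^2+\tfrac32a_2^2\Big)
\exp\Big(\tfrac92\int_t^{\ln M}Y_{\rm SM}\,dt'\Big).
\label{tau}
\end{equation}
Since $\partial\ln E/\partial\ln x_i=h_i$, we have $\partial\ln R/\partial\ln x_i=H_i-\langle h_i\rangle$. The four responses are thus
\begin{equation}
\begin{aligned}
\omega&\equiv-\delta\ln W=\theta-\tau, &
\rho&\equiv-\delta\ln D=\omega-\sum_i\epsilon_i\big(H_i-\langle h_i\rangle\big),\\
\eta&\equiv-\delta H=\sum_i\frac{\epsilon_iH_i}{z_i}, &
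\nu&\equiv-\delta k=\frac{3\epsilon_2x_2}{z_2^3}+\frac{3\epsilon_1x_1}{5z_1^3}.
\end{aligned}
\label{resp}
\end{equation}
By (\ref{ident}), the sum in $\rho$ equals $\epsilon_3(H-R+1)+(\epsilon_2-\epsilon_3)J$, where $J=H_1+H_2-\langle h_1+h_2\rangle$. The leading-order coefficient of the logarithm is
\begin{equation}
\boxed{\ \kappa=\Big(\rho\,D\frac{\partial}{\partial D}+\omega\,W\frac{\partial}{\partial W}
+\eta\frac{\partial}{\partial H}+\nu\frac{\partial}{\partial k}\Big)K\ }
\label{kappa}
\end{equation}
for any $m_0$, $\mh$, $A_0$ and any $\tan\beta$ at which the top coupling dominates. The four variables are treated as independent in (\ref{K}). For $A_0=0$ this becomes
\begin{equation}
\kappa=\rho P+\Big\{\frac W{2C}\Big[(\omega-\rho)(H-2W+2D)+\eta\Big]-\nu\Big\}\mh^2 ,
\label{kappa0}
\end{equation}
where
\begin{equation}
P\equiv\frac{\partial K}{\partial\ln Y(M)}=q\,m_0^2+\frac{WH-2(W-D)^2}{2C}\,\mh^2 .
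\label{P}
\end{equation}

Table~\ref{tab} evaluates these formulae at three benchmark scales, with $M=\mh$ and $|m|=1.1$~TeV. The gauge couplings are run at one loop from $1/a_i=(369.0,188.2,58.0)$ at 173.3~GeV~\cite{Buttazzo}. The coefficients are $(\frac{41}{10},-\frac{19}6,-7)$ below $|m|$ and $(\frac92,-\frac52,-7)$ above. The values of $y_t(M)$ are rounded Standard Model values, and they serve as boundary conditions for (\ref{sm}). The values of $\tan\beta$ are close to those that give a 125~GeV Higgs boson for a common heavy mass~\cite{BGSS}; I have not recalculated the Higgs mass. The integrals were done by hand with three-point rules. As a check, the first identity in (\ref{ident}) is reproduced to better than $10^{-3}$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
$M=\mh$ (GeV) & $10^5$ & $10^6$ & $10^7$\\
$\tan\beta$,\ \ $y_t(M)$ & 4,\ \ 0.71 & 2.5,\ \ 0.66 & 2,\ \ 0.62\\
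\hline
$L$ & 24.26 & 21.38 & 18.50\\
$x_2$,\ \ $x_3$ & 0.1340,\ \ 0.1384 & 0.1127,\ \ 0.1170 & 0.0933,\ \ 0.0973\\
$H$,\ \ $R$ & 1.678,\ \ 1.933 & 1.321,\ \ 1.728 & 1.038,\ \ 1.566\\
$k$,\ \ $J$ & 0.366,\ \ 0.1474 & 0.319,\ \ 0.1357 & 0.273,\ \ 0.1217\\
$10^3\tau$,\ \ $\zeta$ & 0.20,\ \ 1.26 & 0.30,\ \ 1.34 & 0.40,\ \ 1.41\\
$10^3\omega$,\ \ $10^3\rho$ & 1.77,\ \ 0.21 & 1.93,\ \ 0.45 & 2.18,\ \ 0.78\\
$10^3\eta$,\ \ $10^3\nu$ & 4.52,\ \ 1.70 & 3.97,\ \ 1.55 & 3.52,\ \ 1.40\\
\hline
$W$,\ \ $D$ & 0.987,\ \ 0.511 & 0.821,\ \ 0.475 & 0.676,\ \ 0.432\\
$q$,\ \ $N$ & 0.817,\ \ 0.396 & 0.849,\ \ 0.255 & 0.863,\ \ 0.155\\
$m_0/\mh$,\ \ $P/\mh^2$ & 1.47,\ \ 2.41 & 1.30,\ \ 1.94 & 1.06,\ \ 1.37\\
$10^3\kappa/\mh^2$ & \textbf{1.78} & \textbf{1.73} & \textbf{1.60}\\
\hline
$|\Delta^\Omega_{m_0}|\simeq|\Delta^\Omega_{\mh}|$ & 780 & 590 & 390\\
$|\Delta^\Omega_{\tan\beta}|$ & 620 & 1500 & 1900\\
$|\Delta^\Omega_{m_t}|$ & 6000 & 6000 & 4800\\
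$\Delta^\Omega$ & \textbf{6200} & \textbf{6200} & \textbf{5200}\\
$\Delta^\Omega$ if $\kappa$ is omitted & $5\times10^4$ & $4\times10^6$ & $3\times10^8$\\
\hline
$|\mu_0|$ (TeV) & 0.15 & 2.0 & 20\\
\hline
\end{tabular}
\caption{Leading-order values on the thermal-higgsino strip for $A_0=0$.}
\label{tab}
\end{table}

The sign of $\kappa$ does not depend on the precise choices of $y_t$ and $\tan\beta$. Each $h_i$ increases with $u$ and each $\epsilon_i$ is positive, so $\omega>\rho$. For $q<1$ we have $D<\frac23$, and hence $2(W-D)=2D(R-1)<\frac43(R-1)$. This is smaller than $H$ at all three scales. It follows that $P>0$, and that the first term in the square bracket of (\ref{kappa0}) is positive. Using $W/2C=qR/3$, we obtain
\begin{equation}
\kappa\ge\rho P>0\qquad\mbox{whenever}\qquad\frac{3\nu}{R\eta}\le q<1 .
\label{ineq}
\end{equation}
The lower limits on $q$ are $0.58$, $0.68$ and $0.76$. They depend only on the gauge couplings, and the benchmarks lie well inside these ranges.

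For $\alpha=A_0/\mh\neq0$, eliminating $m_0$ from (\ref{kappa}) by means of $K=0$ gives
\begin{equation}
\frac{10^3\kappa}{\mh^2}=
\begin{cases}
1.78+1.03\,\alpha+0.12\,\alpha^2, & \mh=10^5~{\rm GeV},\\
1.73+1.32\,\alpha+0.39\,\alpha^2, & \mh=10^6~{\rm GeV},\\
1.60+1.66\,\alpha+0.84\,\alpha^2, & \mh=10^7~{\rm GeV}.
\end{cases}
\end{equation}
The first is positive for $\alpha>-2.4$, and the other two are positive for all $\alpha$. From now on I take $A_0=0$.

\section{Constraints on the Focus-Point Strip}

\noindent\underline{The sensitivity}\\

On the strip, the derivatives needed in (\ref{main}) are
\begin{equation}
\begin{gathered}
\frac{\partial K}{\partial\ln\mh}=-\frac{\partial K}{\partial\ln m_0}=2N\mh^2,\qquad
\frac{\partial K}{\partial\ln m_t}=2\zeta P,\\
\frac{\partial K}{\partial\ln\tan\beta}=-2P\cos^2\beta-\frac{2\cot^2\beta}{C}\,m_{H_d}^2 .
\end{gathered}
\end{equation}
Here $\zeta=\exp(\frac92\int_{\ln m_t}^{\ln M}Y_{\rm SM}\,dt)$ follows from linearizing (\ref{sm}). The sensitivity to $m_t$ is the largest, as it was at low masses~\cite{EO}. Combining (\ref{main}) with (\ref{ineq}) gives
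\begin{equation}
|\Delta^\Omega_{m_t}|\le\frac{4\zeta}{\rho}.
\label{ceiling}
\end{equation}
This ceiling contains no ratio of masses except inside logarithms. It equals $2.4\times10^4$, $1.2\times10^4$ and $7\times10^3$ at the three scales, so it actually falls as the sparticles become heavier.

The benchmark values are given in Table~\ref{tab}. The total stays near $6\times10^3$ over two decades in $\mh$. At $10^7$~GeV it is smaller than the estimate without $\kappa$ by a factor of about $7\times10^4$. The change of behaviour occurs where $\kappa=2m^2$, that is at
\begin{equation}
\mh\simeq40~{\rm TeV}.
\label{cross}
\end{equation}
At $\mh=10$~TeV the same scaling makes it a correction of only about 10\%, so it would be inconspicuous in the scans of~\cite{EOSS}.

The band $0.1<\Omega_\chi h^2<0.3$ used in~\cite{Ellis} has a fractional width in $m_0$ of $\ln3/|\Delta^\Omega_{m_0}|$. This is about 0.2\% at all three benchmarks. Without $\kappa$ it would have shrunk to $4\times10^{-8}$ at the third.\\

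\noindent\underline{The boundary}\\

The coefficient $\kappa$ depends on $m$ mainly through $\tau$, and changes by only about 5\% per $e$-fold. It therefore stays positive down to $|m|\sim100$~GeV. Treating it as constant, and omitting $\gamma$ as allowed by (\ref{linear}), we can integrate (\ref{normal}):
\begin{equation}
m^2+\kappa\ln\frac{|m|}{m_*}=K_*,\qquad
m^2=\frac\kappa2\,{\cal W}\Big(\frac{2m_*^2}{\kappa}\,e^{2K_*/\kappa}\Big).
\label{lambert}
\end{equation}
Here $K_*$ is the value of $K+\Pi-\mu_0^2-\frac12M_Z^2$ with the threshold placed at a reference mass $m_*$, and ${\cal W}$ is the principal branch of the Lambert function.

For $K_*\gg\kappa$ this reduces to the usual result $m^2\simeq K_*$. But a solution also exists when $K_*$ is negative, with $|m|\simeq m_*e^{K_*/\kappa}$. As $m_0$ increases past the strip, electroweak symmetry breaking does not switch off at a square-root singularity. Instead the higgsino mass falls exponentially until it approaches $M_Z$, where (\ref{range}) fails. At the second benchmark $|m|$ reaches 100~GeV about 0.8\% in $m_0$ beyond the strip. Without $\kappa$ the distance would be two parts in $10^6$.\\

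\noindent\underline{The sign of $\mu$}\\

By (\ref{linear}), $\delta G>0$ whenever $\gamma^2<8\kappa$, which holds at weak coupling. So $G$ increases strictly with $|m|$, and there is \emph{at most one solution for each sign of $m$} in the range (\ref{range}). Moreover $G(m)-G(-m)\simeq2\gamma m$. A thermal solution with one sign of $m$ therefore has a partner with the other sign, and their masses differ by the small fraction $2|\gamma m|/(2m^2+\kappa)$.

The two solutions need not have opposite signs of $\mu$, because of the shift $\mu_0$ in (\ref{mum}). This is a known correction from gaugino--Higgs loops~\cite{HN,EIOY}. The mixed $H_u$--$H_d$ propagator in the loop is $\sin\beta\cos\beta\,[1/p^2-1/(p^2-m_A^2)]$, and integration over $p$ gives
\begin{equation}
|\mu_0|=\frac{\sin2\beta}{8}\Big[3a_2M_2\,f\Big(\frac{m_A^2}{M_2^2}\Big)
+\frac35a_1M_1\,f\Big(\frac{m_A^2}{M_1^2}\Big)\Big],\qquad f(x)=\frac{x\ln x}{x-1}.
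\end{equation}
On the strip $m_A^2=m_{H_d}^2/\sin^2\beta$ and $M_i=\mh/z_i$, which leads to the last row of Table~\ref{tab}.

For $\mh\gtrsim0.6$~PeV one finds $|\mu_0|>|m|$. Both solutions then have the sign of $\mu_0$, and the count above leaves no light-higgsino solution with the opposite sign of $\mu$. At the third benchmark, for example, they lie at $|\mu|\simeq19$ and 21~TeV. Thus a single choice of $m_0$, $\mh$, $A_0$, $\tan\beta$ and ${\rm sign}(\mu)$ gives two distinct spectra, each with a thermal higgsino. The solutions should be labelled by the sign of $m$.\\

\noindent\underline{Accuracy and conventions}\\

The numbers above are leading-order results. Raising $y_t$ by 2\% at the second benchmark moves $m_0/\mh$ from 1.30 to 1.53, but changes $\Delta^\Omega$ by only about 10\%. There is a partial cancellation in (\ref{kappa0}), so I would allow some 30\% in $\kappa$ for two-loop effects. This is an estimate, not a bound. The dependence of $M$ on $m_0$ and $\mh$ is formally of higher order, but it can shift their individual sensitivities, and hence the width of the strip, by tens of percent. It has little effect on the total.

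I have not calculated $\gamma$ in full, since it does not enter at leading order, but its size can be estimated. At one loop the terms in $\Pi$ that are linear in $\mu$ are absorbed into $B\mu$. This leaves $\gamma\simeq2\mu_0-P\,\partial\ln Y/\partial\mu$, where the derivative acts on the matching corrections to the top coupling. At the second benchmark the gluino vertex contributes about $\frac43a_3\cot\beta/M_3$ to the modulus of this derivative, and the wino--higgsino loop in the Higgs propagator contributes $\frac34a_2\sin2\beta/M_2$. Each is about $3\times10^{-3}/\mh$. Allowing as much again for the smaller diagrams gives $|\gamma|\sim0.02\,\mh$, well below $\sqrt{8\kappa}\simeq0.12\,\mh$.

The value of $\kappa$ depends on the definition of the model. If universality is imposed at a fixed scale, rather than where $g_1=g_2$, one must set $\theta=0$ in (\ref{eps}) and (\ref{resp}). At the second benchmark this gives $\rho=-0.75\times10^{-3}$ and $\kappa=-1.7\times10^{-3}\,\mh^2$. The sensitivity then levels off at nearly the same magnitude. However, $G$ is no longer monotonic: the thermal higgsino lies on the lighter of two branches, which meet where $2m^2\simeq|\kappa|$. For an intermediate prescription $\kappa$ could vanish, and then there would be no ceiling.

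Finally, $\kappa$ appears because the measured couplings are held fixed, as they are when a CMSSM plane is drawn. It would be absent if the couplings at $M_G$ were held fixed instead. The ceiling does nothing to reduce the electroweak fine-tuning, which still grows as $M^2/M_Z^2$.

\section{Prospects for Calculations and Experiments}

\noindent\underline{Spectrum calculations}\\

The simplest way to solve (\ref{vac}) is to calculate $K+\Pi$ with a trial value of $\mu$, take the square root and repeat. By (\ref{normal}), each step multiplies a small error in $\mu$ by approximately $-\kappa/(2\mu m)$. The modulus of this factor exceeds unity above the scale (\ref{cross}). It is about 7 at the first benchmark, and in the hundreds or thousands at the others. This iteration is therefore unstable on the whole heavy part of the strip, although the solutions exist.

Public codes update several quantities at once, so the scale at which they fail may differ, and I have not run any of them. One remedy is to take the higgsino mass as an input and solve for $m_0^2$, as a semi-analytic solver does~\cite{FS}. Such a calculation would also test the present results directly. At fixed $\mh$ it should find $m_0^2$ varying linearly with $\ln|m|$, with slope $-\kappa/(1-q)$.\\

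\noindent\underline{Searches}\\

At the benchmarks, the higgsinos are the only sparticles within reach of any proposed collider, and producing them in pairs requires a lepton collider above 2.2~TeV. The neutral mass splitting is about $M_Z^2(\sin^2\theta_W/M_1+\cos^2\theta_W/M_2)$~\cite{NS}. It falls from roughly 100~MeV to 1~MeV across Table~\ref{tab}, so inelastic scattering becomes relevant only just beyond the heavy end. One might have discounted this elusive part of the strip as a vanishing fraction of the CMSSM plane. Since its fractional width does not decrease, that argument is not available.

\section{Conclusions}

On the focus-point strip, the vacuum condition fixes $\mu^2$ in the familiar way only up to $\mh\simeq40$~TeV. At larger masses it fixes the logarithm of the higgsino mass, much as gauge-coupling unification fixes the scale of a threshold. The coefficient of this logarithm is given by (\ref{kappa}). It caps the relic-density sensitivity, keeps the strip at a finite fractional width, and allows the solutions to be counted analytically.

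The next steps are a two-loop calculation of $\kappa$ and a complete calculation of $\gamma$. The argument of Section 2 does not use universality, so it should also be applied to other models in which a light higgsino results from a cancellation between heavy soft terms.

\end{document}
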